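\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\D}{\mathrm D}
\newcommand{\RD}{{\mathbb R^{\D}}}
\newcommand{\RDD}{{\mathbb R^{2\D}}}
\newcommand{\SD}{{\mathbb S^{\D-1}}}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\bSf}{\mathsf b}
\newcommand{\dee}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of scattering near global Maxwellians]
{A Short Proof of Scattering for the Boltzmann Equation over $\RD$ near Global Maxwellians}
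\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardos, Gamba, Golse and Levermore constructed a scattering theory for the cutoff Boltzmann
equation near global Maxwellians of small mass. We give a short proof of their theorems, with
the same constants. Existence, uniqueness, injectivity of the asymptotic maps and all the
Lipschitz bounds follow from one elementary inequality, applied with three explicit weights.
The third weight also gives injectivity for hard potentials and arbitrary mass, a case not
covered by their work.
\end{abstract}

\maketitle

\section{Introduction}

A dilute gas in $\RD$, $\D\ge2$, is represented by its density $F(v,x,t)$ in velocity $v$ and
position $x$ at time $t$. This density obeys the Boltzmann equation
\begin{equation}\label{Boltz}
\partial_tF+v\cdot\nabla_xF=\BB(F,F)\,.
\end{equation}
The collision integral $\BB$ pushes the gas towards local equilibrium, while transport spreads
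the gas out and makes collisions rare. For some solutions, each side of \eqref{Boltz} vanishes.

\begin{Def}\label{D-GM}
We call $\MM\ge0$ a global Maxwellian if it has finite nonzero mass, solves the free transport
equation, and satisfies $\BB(\MM,\MM)=0$.
\end{Def}

The functional $H[f]:=\iint f\ln f\,\dee v\dee x$ decreases along solutions of \eqref{Boltz},
and global Maxwellians minimize it when the conserved quantities are prescribed. This led
Bardos, Gamba, Golse and Levermore \cite{BGGL} to the following question.

\smallskip\noindent
\textbf{Problem.} \textit{As $t\to+\infty$, must $H[F(t)]$ approach the value of $H$ at the
global Maxwellian having the same conserved quantities as $F$?}

\smallskip
They showed that it need not. Near a global Maxwellian of small mass, solutions are
asymptotically free as $t\to\pm\infty$, either asymptotic state can be prescribed at will, and
it determines the solution.

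The aim of this paper is a simpler proof of that result. Divide $F$ by a global Maxwellian and
follow free trajectories. Then \eqref{Boltz} becomes
$$
\partial_tg=\la g'g'_*-gg_*\ra\,,
$$
where $\la\cdot\ra$ is integration against a positive measure. Dispersion makes this an equation
on the closed time interval $[-\infty,+\infty]$, whose endpoints are as good as any other initial
time. A positive supersolution $W$ of the linear equation
$\partial_tW=k\la W+W_*+W'+W'_*\ra$ defines a norm in which Picard's map contracts, and $W$
itself is then the Lipschitz constant of the solution with respect to its datum. This is
Lemma \ref{L-Key}. What remains is to write down $W$.

\section{Main results}

\subsection{Global Maxwellians}

We write $z=(v,x)\in\RDD$ and $\Rbar=[-\infty,+\infty]$, and set
$$
E(z):=|v|^2+|x|^2\,,\qquad F^\sharp(z,t):=F(v,x+tv,t)\,.
$$
Let $\II$ be the linear span of the components of
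$1,\ v,\ x,\ |v|^2,\ |x|^2,\ x\cdot v,\ x\wedge v$. As in \cite{BGGL}, we start from Levermore's
description \cite{Lev} of the class in Definition \ref{D-GM}.

\smallskip\noindent
\textbf{Theorem A.} \textit{The global Maxwellians are the functions
$\MM(v,x,t)=\MM_0(v,x-tv)$ with $\ln\MM_0\in\II$ and $\MM_0\in L^1(\RDD)$.}

\smallskip
The quadratic part of $\ln\MM_0$ is then negative definite, so that
\begin{equation}\label{kappa}
\MM_0\le Ce^{-2\kappa E}\qquad\text{for some }C,\kappa>0\,.
\end{equation}
Since $E\in\II$, it follows that any two global Maxwellians lie below a third one. We use the
norms
$$
|f|_\MM:=\|f/\MM_0\|_{L^\infty_z}\,,\qquad\|F\|_\MM:=\|F/\MM\|_{L^\infty_{z,t}}\,.
$$

\subsection{The collision kernel}

The collision integral is
$$
\BB(F,F)(v)=\iint_{\SD\times\RD}\bigl(F(v')F(v'_*)-F(v)F(v_*)\bigr)\,
\bSf(v-v_*,\omega)\,\dee\omega\dee v_*\,,
$$
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. Throughout the paper,
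$$
\bSf(V,\omega)=|V|^\beta\,\hat\bSf(\omega\cdot V/|V|)\,,\qquad 1-\D<\beta\le2\,,
$$
where $\hat\bSf\ge0$ and
$\bar\bSf:=\int_\SD\hat\bSf(\omega\cdot V/|V|)\,\dee\omega\in(0,\infty)$.

\subsection{Dispersion}

In the background $\MM$, a molecule on the free trajectory issued from $z$ has the collision
frequency
$$
a(z,t):=\bar\bSf\int_\RD|v-v_*|^\beta\,\MM_0(v_*,x+t(v-v_*))\,\dee v_*\,,
$$
which is a continuous function. The two constants used in \cite{BGGL} are
$$
\nu(\MM):=\sup_z\int_\R a(z,t)\,\dee t\,,\qquad
\mu(\MM):=\int_\R\sup_za(z,t)\,\dee t\,.
$$
Both are multiplied by $m$ when $\MM$ is replaced with $m\MM$. Since $\D+\beta>1$, there is a
probability density $\gamma$ on $\R$ proportional to $(1+t^2)^{-(\D+\beta)/2}$. We write
$\beta_+=\max(\beta,0)$.

\begin{Lem}\label{L-Disp}
For each global Maxwellian $\MM$ there is a constant $C$ such that
\begin{equation}\label{Disp}
a(z,t)\le C\gamma(t)(1+E(z))^{\beta_+/2}\,.
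\end{equation}
In particular $\mu(\MM)<\infty$ if $\beta\le0$. Moreover $\nu(\MM)<\infty$ if $\beta\le1$.
\end{Lem}

The last assertion goes back to Illner and Shinbrot \cite{IS}. For the theorems below, its only
role is to show that $\nu(\MM)<\frac14$ when the mass is small. The rescaling of velocities
behind \eqref{Disp} is standard; see for instance \cite{HL}.

\subsection{Mild solutions and their large time behavior}

Let $I\subset\R$ be an interval with nonempty interior, and let $\bar I$ be its closure in
$\Rbar$.

\begin{Def}
A dominated solution on $I$ is a measurable function $F$ on $\RDD\times I$ such that
$|F|\le\MM$ a.e.\ for some global Maxwellian $\MM$, and such that, for all $t_1,t_2\in I$,
\begin{equation}\label{Mild}
F^\sharp(t_2)=F^\sharp(t_1)+\int_{t_1}^{t_2}\BB(F,F)^\sharp(s)\,\dee s
\qquad\text{a.e.\ on }\RDD\,.
\end{equation}
\end{Def}

No smallness is assumed in the first theorem.

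\begin{Thm}\label{T-Lim}
Let $F,F_1,F_2$ be dominated solutions on $I$, and let $\tau\in\bar I$.

\smallskip\noindent
(a) The map $t\mapsto F^\sharp(t)$ extends continuously to $\bar I$ with values in $L^1(\RDD)$,
and \eqref{Mild} holds for all $t_1,t_2\in\bar I$. If $|F|\le\MM$, then
$|F^\sharp(\tau)|\le\MM_0$.

\smallskip\noindent
(b) If $\beta<2$ and $F_1^\sharp(\tau)=F_2^\sharp(\tau)$, then $F_1=F_2$.

\smallskip\noindent
(c) If $\beta\le0$ and $|F_1|,|F_2|\le\MM$, then
$$
\|F_1-F_2\|_\MM\le e^{4\mu(\MM)}\,|F_1^\sharp(\tau)-F_2^\sharp(\tau)|_\MM\,.
$$
\end{Thm}

Statement (a) is Theorem 2.4 of \cite{BGGL}, whose asymptotic states $F^{\pm\infty}$ are our
$F^\sharp(\pm\infty)$. Statement (c) is Theorem 2.3 there if $\tau=0$, and Theorem 2.5 if
$\tau=\pm\infty$. (In the latter, the asymptotic states and the weight are freely transported to
a time $t_0$, which does not change the norm.) Whether Theorem 2.5 holds for hard potentials is
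left open in \cite{BGGL}. By (b), its injectivity assertion does. The relation between a
spatially decaying solution and its large time limit had been studied earlier by Toscani
\cite{To87} and Lu \cite{Lu}, and we claim no priority for the statement of (b).

\subsection{Existence and stability}

Assume that $\beta\le1$, and let $\MM$ be a global Maxwellian with $\nu:=\nu(\MM)<\frac14$. For
\begin{equation}\label{eps}
0\le\eps<\frac{(1-4\nu)^2}{8\nu}\,,
\end{equation}
set $K_\eps:=\{f:|f-\MM_0|_\MM\le\eps\}$ and
$$
\Delta:=\sqrt{(1-4\nu)^2-8\nu\eps}\,,\qquad r:=\frac{1-4\nu-\Delta}{4\nu}\,.
$$
This $r$ is the radius used in \cite{BGGL}. It is the smaller root of the first of the equations
\begin{equation}\label{r}
\eps+2\nu r(2+r)=r\,,\qquad 1-4\nu(1+r)=\Delta\,.
\end{equation}

\begin{Thm}\label{T-Ex}
Under these assumptions, let $\tau\in\Rbar$.

\smallskip\noindent
(a) For each $f\in K_\eps$ there is exactly one dominated solution $F$ on $\R$ with
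$F^\sharp(\tau)=f$. It satisfies $\|F-\MM\|_\MM\le r$.

\smallskip\noindent
(b) The solutions corresponding to $f_1,f_2\in K_\eps$ satisfy
$\|F_1-F_2\|_\MM\le|f_1-f_2|_\MM/\Delta$.

\smallskip\noindent
(c) One has $r<1$ if $4\nu\ge\frac12$ or $\eps<1-6\nu$, and $r\le1$ if $\eps\le1-6\nu$. In all
these cases $F\ge0$.
\end{Thm}

For $\tau=0$ this gives Theorems 2.1 and 2.2 of \cite{BGGL}, which build on the work of Illner
and Shinbrot \cite{IS} and of Hamdache \cite{Ham}.

\subsection{Scattering}

\begin{Def}
Let $\beta<2$, and let $\sigma\ne\tau$ in $\Rbar$. We write $\UU_{\sigma,\tau}f=h$ if some
dominated solution on the interval between $\tau$ and $\sigma$ satisfies $F^\sharp(\tau)=f$ and
$F^\sharp(\sigma)=h$. The asymptotic maps and the scattering operator are
$$
\TT^\pm:=\UU_{\pm\infty,0}\,,\qquad\Sc:=\UU_{+\infty,-\infty}\,.
$$
\end{Def}

By Theorem \ref{T-Lim} (b), the solution in this definition is unique. Hence
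$\UU_{\sigma,\tau}$ is single valued and one-to-one on its domain, with inverse
$\UU_{\tau,\sigma}$. It fixes $\NN_0$ for every global Maxwellian $\NN$.

\begin{Thm}\label{T-Scat}
Assume that $\beta\le1$, that $\nu(\MM)<\frac14$ and that $\eps$ satisfies \eqref{eps}. Let
$\UU$ be any of the operators $\TT^\pm$, $(\TT^\pm)^{-1}$, $\Sc$, $\Sc^{-1}$. Then $\UU$ is
defined on $K_\eps$, and the following holds for all $f,f_1,f_2\in K_\eps$.

\smallskip\noindent
(a) One has $|\UU f-\MM_0|_\MM\le r$ and $|\UU f_1-\UU f_2|_\MM\le|f_1-f_2|_\MM/\Delta$.

\smallskip\noindent
(b) One has $\int\psi\,\UU f\,\dee z=\int\psi f\,\dee z$ for all $\psi\in\II$.

\smallskip\noindent
(c) If $r<1$, then $H[\Sc f]\le H[f]$. Equality holds exactly when $f=\NN_0$ for some global
Maxwellian $\NN$.

\smallskip\noindent
(d) If $r\le1$, and if $\NN$ is a global Maxwellian with $\int\psi(\NN_0-f)\,\dee z=0$ for all
$\psi\in\II$, then $H[\UU f]\ge H[\NN_0]$. Equality holds exactly when $f=\UU f=\NN_0$.
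\end{Thm}

This contains Theorems 2.6, 2.7 and 2.8 of \cite{BGGL}. The hypotheses of Theorem 2.8 (e) and
(f) there imply those of (c) and (d), by Theorem \ref{T-Ex} (c), and the restriction $\beta\le0$
made in (f) is not needed. We understand uniqueness in the class of all dominated solutions, as
in Definition 2.3 of \cite{BGGL}. For $\beta>0$, the fixed point arguments of that paper give
uniqueness only in a ball around $\MM$. A reader content with this can skip
Lemma \ref{L-Bar} (c) below.

From \cite{Ham,BGGL} we keep the Maxwellian weight, the use of Banach's fixed point theorem, and
the computation of the invariant ball. The rest of the argument is shortened in three ways.
\begin{itemize}
\item Lemma \ref{L-Key} replaces the separate contraction and stability estimates for the Cauchy
problem, for $\TT^\pm$ and for $\Sc$. It also replaces the forward and backward Gronwall
arguments for soft potentials.
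\item The bound \eqref{Disp} involves only the isotropic Gaussian \eqref{kappa}. It replaces the
formulas for the density, velocity and temperature of a rotating Maxwellian, the rearrangement
inequality, and the separate $L^1$ estimate of the collision integral.
\item Theorem \ref{T-Scat} (b)--(d) comes from one classical symmetrization identity and the
inequality $y\ln y\ge y-1$. Neither the H Theorem nor the variational principle of \cite{Lev} has
to be quoted.
\end{itemize}

An account of \cite{BGGL} is given in \cite{Golse}. Scattering theories of the same type have
since been built for wave kinetic equations \cite{AL,PTV}. For non-cutoff kernels see \cite{HL},
and for the Landau equation and a recent review of the subject see \cite{CL}.

\section{Dispersion: proof of Lemma \ref{L-Disp}}

For $p>-\D$ one has
\begin{equation}\label{Gauss}
\int_\RD|w|^pe^{-\kappa|w-\xi|^2}\,\dee w\le C(1+|\xi|^2)^{p_+/2}\,,\qquad\xi\in\RD\,.
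\end{equation}
Indeed, use $|w|^p\le1+|w|^p\mathbf 1_{|w|<1}$ if $p\le0$, and $|w|\le(1+|\xi|)(1+|w-\xi|)$ if
$p>0$.

Put $\lambda=\sqrt{1+t^2}$, $w=\lambda(v-v_*)$ and $\xi=(v-tx)/\lambda$. Then $|\xi|^2\le E(z)$
by the Cauchy--Schwarz inequality, and
$$
|v_*|^2+|x+t(v-v_*)|^2=E(z)-2w\cdot\xi+|w|^2\ge|w-\xi|^2\,.
$$
By \eqref{kappa},
$$
a(z,t)\le C\lambda^{-\D-\beta}\int_\RD|w|^\beta e^{-\kappa|w-\xi|^2}\,\dee w\,,
$$
so that \eqref{Disp} follows from \eqref{Gauss} with $p=\beta$.

Next, $\int_\R e^{-\kappa|x+tV|^2}\dee t\le\sqrt{\pi/\kappa}\,|V|^{-1}$, and therefore
$$
\int_\R a(z,t)\,\dee t\le C\int_\RD|v-v_*|^{\beta-1}e^{-\kappa|v_*|^2}\,\dee v_*\,.
$$
If $\beta\le1$, this is bounded, by \eqref{Gauss} with $p=\beta-1$. \qed

\section{One inequality and three barriers}

\subsection{The equation for $F^\sharp/\MM_0$}

Fix a global Maxwellian $\MM$. A collision at time $t$ and position $x+tv$ involves the free
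trajectories issued from $z$ and from
$$
z_*=(v_*,x+t(v-v_*)),\quad z'=(v',x+t(v-v')),\quad z'_*=(v'_*,x+t(v-v'_*)).
$$
For a function $g=g(z,t)$, we denote by $g_*,g',g'_*$ its values at these three points at time
$t$. If $\psi\in\II$ and $X\in\RD$, then $w\mapsto\psi(w,X-tw)$ is a linear combination of $1$,
the components of $w$, and $|w|^2$. Collisions conserve momentum and energy, so that
\begin{equation}\label{Inv}
\psi'+\psi'_*=\psi+\psi_*\qquad\text{for all }\psi\in\II\,.
\end{equation}
For fixed $t$ and $\omega$, the maps
\begin{equation}\label{Sym}
(z,v_*)\mapsto(z_*,v)\,,\qquad(z,v_*)\mapsto(z',v'_*)
\end{equation}
are linear involutions, and hence preserve Lebesgue measure. In particular, an inequality that
holds a.e.\ for $g$ holds a.e.\ for $g_*$, $g'$ and $g'_*$. Define
$$
\la\Psi\ra(z,t):=\iint_{\SD\times\RD}\Psi\,\MM_0(z_*)\,\bSf(v-v_*,\omega)\,\dee\omega\dee v_*\,,
\qquad\Gamma(g):=\la g'g'_*-gg_*\ra\,.
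$$
Then $\la1\ra=a$, so that
\begin{equation}\label{GammaBd}
|\Gamma(g)|\le2\|g\|_\infty^2\,a\,.
\end{equation}
By \eqref{Disp}, the right hand side is integrable over $t\in\R$ for each $z$.

Let $F^\sharp=\MM_0g$ with $g$ bounded. Taking $\psi=\ln\MM_0$ in \eqref{Inv} gives
$\BB(F,F)^\sharp=\MM_0\Gamma(g)$. Thus \eqref{Mild} is equivalent to
\begin{equation}\label{ODE}
g(t_2)=g(t_1)+\int_{t_1}^{t_2}\Gamma(g)\,\dee s\,.
\end{equation}
For $\tau\in\bar I$ and $\phi\in L^\infty(\RDD)$, the associated Picard map is
$$
(\Phi_\phi g)(t):=\phi+\int_\tau^t\Gamma(g)\,\dee s\,,\qquad t\in I\,.
$$

\subsection{Barriers}

The time $\tau$, finite or not, is fixed in this subsection.

\begin{Def}
Let $k>0$. A $k$-barrier is a continuous function $W>0$ on $\RDD\times\R$ such that
\begin{equation}\label{Bar}
1+k\left|\int_\tau^t\la W+W_*+W'+W'_*\ra(z,s)\,\dee s\right|\le W(z,t)
\qquad\text{for all }z,t\,.
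\end{equation}
We set $\|g\|_W:=\|g/W\|_{L^\infty(\RDD\times I)}$.
\end{Def}

\begin{Lem}\label{L-Key}
Let $W$ be a $k$-barrier, and let $|g|,|h|\le R<k$ a.e.\ on $\RDD\times I$. Then, for all
$\phi,\chi\in L^\infty(\RDD)$,
\begin{equation}\label{Key}
\|\Phi_\phi g-\Phi_\chi h\|_W\le\max\Bigl(\|\phi-\chi\|_\infty\,,\ \frac Rk\|g-h\|_W\Bigr)\,.
\end{equation}
In particular, if $g=\Phi_\phi g$ and $h=\Phi_\chi h$, then
\begin{equation}\label{Comp}
|g-h|\le\|\phi-\chi\|_\infty\,W\qquad\text{a.e.\ on }\RDD\times I\,.
\end{equation}
\end{Lem}

\begin{proof}
One has $|gg_*-hh_*|\le R(|g-h|+|g_*-h_*|)$, and likewise with primes. Hence
$$
|\Gamma(g)-\Gamma(h)|\le R\,\|g-h\|_W\,\la W+W_*+W'+W'_*\ra\,.
$$
Integrating between $\tau$ and $t$ and using \eqref{Bar}, we find
$$
|\Phi_\phi g-\Phi_\chi h|\le\|\phi-\chi\|_\infty+\frac Rk\|g-h\|_W\,(W-1)\,,
$$
which implies \eqref{Key}. For fixed points, the left hand side of \eqref{Key} is $\|g-h\|_W$.
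This number is finite because $W\ge1$. As $R/k<1$, it cannot exceed $\|\phi-\chi\|_\infty$.
\end{proof}

\begin{Lem}\label{L-Bar}
Each of the following functions is a $k$-barrier.

\smallskip\noindent
(a) If $4k\nu(\MM)<1$, the constant $W=1/(1-4k\nu(\MM))$.

\smallskip\noindent
(b) If $\beta\le0$, the function
$W=\exp\bigl(4k\,|\int_\tau^t\sup_za(z,s)\,\dee s|\bigr)\le e^{4k\mu(\MM)}$.

\smallskip\noindent
(c) If $\beta<2$, the function
$W=\exp\bigl((\kappa E+\Lambda)\,|\int_\tau^t\gamma(s)\,\dee s|\bigr)$, with $\kappa$ as in
\eqref{kappa} and $\Lambda>0$ large enough.
\end{Lem}

Making Picard's map contract by means of an exponential weight is Bielecki's device \cite{Bie}.
Gaussian weights that deteriorate with time are familiar from the local theory of the Boltzmann
equation \cite{KS,Ukai}. In (c) the deterioration occurs at the integrable rate $\gamma$, so the
weight lasts until $t=\pm\infty$. He and Li \cite{HL} vary a radius of regularity at the same
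rate.

\begin{proof}
In case (a), the left hand side of \eqref{Bar} is at most $1+4k\nu(\MM)W=W$.

In the other two cases, $W$ tends to $1$ as $t\to\tau$ and increases as $t$ moves away from
$\tau$. It is therefore enough to check that, for a.e.\ $t$,
$$
k\la W+W_*+W'+W'_*\ra\le|\partial_tW|\,.
$$
In case (b) this is clear, since the left hand side equals $4kaW$.

In case (c), each of $E,E_*,E',E'_*$ is at most $E+E_*$, by \eqref{Inv}. Since
$|\int_\tau^t\gamma|\le1$, each of $W,W_*,W',W'_*$ is at most $We^{\kappa E_*}$. By
\eqref{kappa}, the function $e^{\kappa E}\MM_0$ defines another global Maxwellian, whose
collision frequency is $\la e^{\kappa E_*}\ra$. Applying \eqref{Disp} to it gives
$$
k\la W+W_*+W'+W'_*\ra\le4kC(1+E)^{\beta_+/2}\,\gamma W
\le(\kappa E+\Lambda)\,\gamma W=|\partial_tW|
$$
for $\Lambda$ large enough, because $\beta_+/2<1$.
\end{proof}

\section{Large time behavior and existence: proofs of Theorems \ref{T-Lim} and \ref{T-Ex}}

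\begin{proof}[Proof of Theorem \ref{T-Lim}]
(a) Let $|F|\le\MM$ and $g=F^\sharp/\MM_0$. Choose the representative of $g$ given by the right
hand side of \eqref{ODE}, with $t_1$ fixed. By \eqref{GammaBd}, for a.e.\ $z$ the function
$g(z,\cdot)$ is a primitive of an integrable function on $I$. It thus extends continuously to
$\bar I$, and so does the identity \eqref{ODE}. By this continuity, any constant bound valid
a.e.\ on $\RDD\times I$ for $g$, or for a difference of two such functions, holds for a.e.\ $z$
at every $t\in\bar I$. In particular $|F^\sharp(t)|\le\MM_0$ on $\bar I$, and continuity in $L^1$
follows by dominated convergence.

(b), (c) Let $\MM$ dominate both $|F_1|$ and $|F_2|$. By (a), the functions
$g_j=F_j^\sharp/\MM_0$ satisfy $g_j=\Phi_{g_j(\tau)}g_j$. So \eqref{Comp} applies with $R=1$ and
any $k>1$. The barrier of Lemma \ref{L-Bar} (c) gives statement (b). The barrier of
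Lemma \ref{L-Bar} (b) gives statement (c), on letting $k\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Ex}]
Take $I=\R$ and $\phi=f/\MM_0$. If $\|g-1\|_\infty\le r$, then $gg_*$ and $g'g'_*$ both lie
within $r(2+r)$ of $1$. By \eqref{r},
$$
\|\Phi_\phi g-1\|_\infty\le\eps+2\nu r(2+r)=r\,.
$$
Thus $\Phi_\phi$ maps the closed ball $\|g-1\|_\infty\le r$ of $L^\infty(\RDD\times\R)$ into
itself.

Since $\Delta>0$, we can choose $k$ with $R:=1+r<k<1/(4\nu)$. By \eqref{Key} with the constant
barrier of Lemma \ref{L-Bar} (a), the map $\Phi_\phi$ is a contraction of that ball. Its fixed
point provides the solution in (a), which is unique by Theorem \ref{T-Lim} (b). Next,
\eqref{Comp} reads
$$
\|F_1-F_2\|_\MM\le\frac{|f_1-f_2|_\MM}{1-4k\nu}\,,
$$
and letting $k\downarrow1+r$ gives (b).

For (c), note that $r<\frac1{4\nu}-1$, which is at most $1$ if $4\nu\ge\frac12$. Moreover, $r$ is
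the smaller root of the convex polynomial $\eps+2\nu y(2+y)-y$, whose value at $y=1$ is
$\eps-(1-6\nu)$. This settles the other two cases. Finally $F\ge(1-r)\MM$.
\end{proof}

\section{The scattering operator: proof of Theorem \ref{T-Scat}}

Write $\UU=\UU_{\sigma,\tau}$. Let $F$ be the solution given by Theorem \ref{T-Ex} with
$F^\sharp(\tau)=f$, and let $g=F^\sharp/\MM_0$. Then $\UU f=F^\sharp(\sigma)$. Statement (a)
consists of the bounds of that theorem, evaluated at time $\sigma$.

When combined with $\omega\mapsto-\omega$, the involutions \eqref{Sym} preserve the measure
$$
\MM_0(z)\MM_0(z_*)\,\bSf(v-v_*,\omega)\,\dee\omega\dee v_*\dee z\,.
$$
The first one preserves $g'g'_*-gg_*$, and the second one changes its sign. Hence, for each
interval $J$ and each measurable $\psi(z,t)$ with $|\psi|\le C(1+E)$,
\begin{multline}\label{Weak}
\int_J\int_\RDD\psi\,\Gamma(g)\,\MM_0\,\dee z\dee t\\
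=-\frac14\int_J\int_\RDD
\bigl\la(g'g'_*-gg_*)(\psi'+\psi'_*-\psi-\psi_*)\bigr\ra\,\MM_0\,\dee z\dee t\,.
\end{multline}
All the integrals converge absolutely, because $(1+E)a\MM_0\in L^1(\RDD\times\R)$ by
\eqref{Disp}.

If $\psi\in\II$, the right hand side of \eqref{Weak} vanishes by \eqref{Inv}. Together with
\eqref{ODE} between $\tau$ and $\sigma$, this proves (b).

If $r<1$, then $\ln g$ is bounded, and we may take $\psi=1+\ln\MM_0+\ln g$. For a.e.\ $z$, the
chain rule gives $\partial_t(F^\sharp\ln F^\sharp)=\psi\,\Gamma(g)\MM_0$. With $\UU=\Sc$ and
$J=\R$, formulas \eqref{Weak} and \eqref{Inv} yield
$$
H[\Sc f]-H[f]=-\frac14\int_\R\int_\RDD
\Bigl\la(g'g'_*-gg_*)\ln\frac{g'g'_*}{gg_*}\Bigr\ra\,\MM_0\,\dee z\dee t\le0\,.
$$
Equality forces $\Gamma(g)=0$ a.e. In that case $\BB(F,F)=0$ and $F^\sharp(t)=f$ for all $t$, so
that $F$ is a global Maxwellian by Definition \ref{D-GM}. Conversely, $\Sc\NN_0=\NN_0$ for every
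global Maxwellian $\NN$. This proves (c).

If $r\le1$, then $h:=\UU f\ge0$. Apply (b) with $\psi=1$ and $\psi=\ln\NN_0$ to obtain
$$
H[h]-H[\NN_0]=\int_\RDD\Bigl(h\ln\frac h{\NN_0}-h+\NN_0\Bigr)\dee z\,.
$$
The integrand is nonnegative, and vanishes only where $h=\NN_0$. Since $\UU$ is one-to-one and
fixes $\NN_0$, one has $h=\NN_0$ if and only if $f=\NN_0$. This proves (d). \qed

\section{Conclusion and perspectives}

Smallness of the mass is needed for only one of the three barriers, the constant one. In
particular, the proofs of Theorem \ref{T-Scat} (b) and (d) apply to any nonnegative dominated
solution $F$ on $[0,+\infty)$, provided that $1-\D<\beta<2$. For such a solution
$|F^\sharp\ln F^\sharp|\le C\sqrt{\MM_0}$, so that
$$
H[F(t)]=H[F^\sharp(t)]\to H[F^\sharp(+\infty)]\qquad\text{as }t\to+\infty\,.
$$
The answer to the Problem is therefore negative for every such $F$ that is not itself a global
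Maxwellian.

Existence requires only a bounded barrier. The appendix constructs one for arbitrary mass when
$\beta<1$. That construction does not reach hard spheres ($\beta=1$). In that case we do not know
whether $\Sc$ is defined on a neighborhood of $\MM_0$ for the norm $|\cdot|_\MM$ when the mass is
large.

\appendix

\section{Global Maxwellians with large mass}

The following by-product of Lemma \ref{L-Key} is not used above.

\begin{Prop}
Let $1-\D<\beta<1$, and let $\MM$ be any global Maxwellian. There exists $L\ge1$ with the
following property. For each $\tau\in\Rbar$ and each $f$ with $|f-\MM_0|_\MM\le1/L$, there is
exactly one dominated solution $F$ on $\R$ with $F^\sharp(\tau)=f$. These solutions satisfy
$0\le F\le2\MM$ and $\|F_1-F_2\|_\MM\le L|f_1-f_2|_\MM$.
\end{Prop}

For soft potentials, the Cauchy problem near Maxwellians of large mass was solved in
\cite{To88,Gou,AG}, and an extension of the scattering theory to large mass is announced in
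\cite{BGGL}; see also \cite{HL}.

\begin{proof}
We first find a $3$-barrier $W$ bounded by a constant $L$ independent of $\tau$. If $\beta\le0$,
use Lemma \ref{L-Bar} (b). If $0<\beta<1$, let $a_0$ and $a_1$ be the collision frequencies of
$\MM$ for the exponents $0$ and $1$. By Lemma \ref{L-Disp}, the function $m_0:=\sup_za_0$ is
integrable and $\nu_1:=\sup_z\int_\R a_1\,\dee t$ is finite. Set $\delta=1/(24\nu_1)$, and choose
$C_\delta$ such that $|V|^\beta\le\delta|V|+C_\delta$ for all $V$. Then
$a\le\delta a_1+C_\delta m_0$. The function
$$
W(t):=2\exp\Bigl(24\,C_\delta\Bigl|\int_\tau^tm_0\,\dee s\Bigr|\Bigr)
$$
is bounded independently of $\tau$, and it is a $3$-barrier because
$$
12\Bigl|\int_\tau^taW\,\dee s\Bigr|\le12\,\delta\nu_1W(t)+\tfrac12(W(t)-2)=W(t)-1\,.
$$

Now let $\phi=f/\MM_0$. The set $\{\|g-1\|_W\le1/L\}$ is complete for the norm $\|\cdot\|_W$, and
its elements satisfy $0\le g\le2$. Apply \eqref{Key} with $R=2$ and $k=3$. Taking $h=\chi=1$
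shows that $\Phi_\phi$ maps this set into itself, since $\Phi_11=1$. Taking $\chi=\phi$ shows
that $\Phi_\phi$ is a contraction of it. This gives existence. The Lipschitz bound follows from
\eqref{Comp}, and uniqueness from Theorem \ref{T-Lim} (b).
\end{proof}

\end{document}
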